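\documentclass[10pt]{article}
\usepackage[top=1in, bottom=1.5in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[braket, qm]{qcircuit}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tT}{\widetilde\Theta}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ls}[1]{\langle #1\rangle_{\rm ls}}
\newcommand{\ent}[1]{\langle #1\rangle_{\rm ent}}

\title{Query-Optimal Quantum Algorithms for Multivalued and Entropy Solutions of Nonlinear Scalar Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recent quantum algorithm of Wang, Hu and Zhang estimates level-set observables of a $d$-dimensional scalar conservation law at time $T$ to precision $\eps$ with $\tO(d^4T^4\eps^{-27/4})$ gates. Given point access to the initial data, we reduce this cost away from caustics to $\tO(d^{3/2}T^{1/2}\eps^{-1})$, including state preparation and readout. We prove that for ensembles of initial data the query complexity is $\tT(\sqrt{dT}/\eps)$ for quantum algorithms and $\tT(dT/\eps^2)$ for classical algorithms, so the quantum advantage is exactly quadratic. We then treat the entropy solution, which the level-set method does not compute after shocks form. If the nonlinear part of the flux spans a subspace of fixed dimension $r$, the quantum and classical query complexities for Gevrey data are $\tT((dT)^r/\eps)$ and $\tT((dT)^r/\eps^2)$. For the Burgers and traffic-flow fluxes, $\tO(d^2T/\eps)$ gates suffice. Without a bound on $r$, one point value of the entropy solution can require $\Omega(2^{d/2})$ quantum queries, with smooth flux and data and with $T$ and $1/\eps$ polynomial in $d$. The multidimensional lower bounds come from explicit entropy solutions in which nested shocks evaluate Boolean formulas.
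\end{abstract}

\section{Introduction}

Scalar conservation laws describe a quantity that travels at a speed determined by its own value. They model nonlinear waves in gases \cite{Lax} and road traffic \cite{LW}, and they are the first test for any numerical method that must survive the formation of shocks.

The problem studied here is
\begin{equation}\label{eq:scl}
\begin{cases}
\partial_t u+\nabla\cdot\mathbf F(u)=0, & x\in\R^d,\ t>0,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
with a scalar unknown $u$ and a flux $\mathbf F=(F_1,\dots,F_d)$.

Once characteristics cross, the solution can be continued in two ways. The multivalued solution keeps every branch and is described by a linear level-set equation \cite{JO}. The entropy solution is single-valued and contains shocks \cite{Kruzhkov}; it is the relevant one in gas dynamics and traffic flow. A grid method for either has a cost exponential in $d$.

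Jin and Liu \cite{JL} used the level-set equation to design quantum algorithms for ensemble observables of multivalued solutions. Wang, Hu and Zhang \cite{WHZ} gave explicit circuits based on upwind differences and Schr\"odingerisation \cite{JLY}. Their bound is $\tO(d^4T^4N_pN_w^2\eps^{-4})$ gates, where $N_p$ and $N_w$ are auxiliary grid sizes. They evaluate it as $\tO(d^4T^4\eps^{-27/4})$, or $\tO(d^4T^4\eps^{-4})$ when $\mathbf F'$ is affine. Hamiltonian embedding gives circuits of size polynomial in $d$ for quadratic functionals of transport equations, including the level-set equation \cite{LYLW}, and constant-velocity advection of a quantum state can be fast-forwarded in Fourier space \cite{PBLS}. The speedups in \cite{JL,WHZ,LYLW} are measured against classical grid methods.

Less is known about entropy solutions. Entropy penalisation applies to convex Hamilton--Jacobi equations \cite{JLvisc}. The Young-measure formulation of \cite{JLLY} is general, but its authors find no advantage over direct classical solvers for the solution itself. The closest work is that of Ye, Ma and Chen \cite{YMC}, who determine the query complexity of the entropy production rate for the one-dimensional Burgers equation at fixed time and accuracy. Lower bounds for other fluid models appear in \cite{ACCK}. We know of no earlier matching bounds in $d$, $T$ and $\eps$ for either notion of solution.

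Our algorithms do not store the solution in amplitudes. A level-set observable depends on the data along one curve, and the entropy solution depends on the data in one affine subspace. We compute these local contributions reversibly and average them by amplitude estimation \cite{BHMT}, as in quantum integration \cite{Novak,Montanaro}. A similar comparison with sampling limits the quantum speedup for the heat equation \cite{LMS}. For the lower bounds we hide bits in disjoint bumps of the data, a standard device \cite{Novak} that is applied to Burgers flow in \cite{YMC}. The new ingredient is a family of exact solutions that carries these bits to one observation point, one coordinate at a time.

The paper has three main results. First, we estimate the observables of \cite{JL,WHZ} with $\tO(\sqrt{dT}/\eps)$ queries and $\tO(d^{3/2}T^{1/2}/\eps)$ gates, which improves the bound of \cite{WHZ} in all three parameters (Theorem~\ref{thm:ls}). Second, we estimate observables of the entropy solution at any time with $\tO((dT)^r/\eps)$ queries, where $r$ is the rank of the flux (Theorem~\ref{thm:ent}). Third, we prove that both query bounds and their classical counterparts are optimal up to logarithms, and that no quantum algorithm for entropy solutions with general flux is polynomial in $d$, $T$ and $1/\eps$ (Theorems~\ref{thm:lslower} and~\ref{thm:entlower}).

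\emph{Organization}. Section~\ref{sec:setting} defines the input model and the two observables. Section~\ref{sec:alg} describes the algorithms, and Section~\ref{sec:error} bounds their error and cost. Section~\ref{sec:lower} contains the lower bounds. The longer proofs are in the appendices.

\section{Level Set Lifting and Dimension Reduction}\label{sec:setting}

In this section we fix the assumptions and reduce each observable to a problem whose dimension does not depend on $d$.

\subsection{Input model}

Let $I=[-1,1]$ and
\[
\Lambda=1+dT .
\]
As in \cite{JL,WHZ}, the input is an ensemble of $M\ge1$ initial data $u_0^{[k]}$. We assume that $|u_0^{[k]}|\le\frac12$, that each $F_\alpha$ is $1$-Lipschitz on $I$, and that the test function $G:I\to[-1,1]$ is $1$-Lipschitz. Other constant bounds, here and below, reduce to ours by rescaling. We take $x\in[0,1]^d$ and $0<\eps<1$. An algorithm must have additive error at most $\eps$ with probability at least $2/3$.

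The data are accessed through the oracle
\begin{equation}\label{eq:oracle}
|k\rangle|x\rangle|w\rangle\longmapsto|k\rangle|x\rangle|w\oplus u_0^{[k]}(x)\rangle ,
\end{equation}
where $x$ is dyadic and the value is rounded to the length of the last register. Classical algorithms query the same function. Our algorithms use logarithmically many bits per number, and the lower bounds allow any precision. The flux and $G$ are known. We assume that each scalar function or constant used to describe them can be evaluated to $n_b$ bits with ${\rm poly}(n_b)$ gates.

Gate counts refer to one-qubit and CNOT gates outside the oracle. The notation $\tO$ hides factors polylogarithmic in $d$, $\Lambda$, $M$, $1/\eps$ and the parameters $1/\kappa$, $1/\rho$ introduced below. Query counts do not depend on $M$.

Reference \cite{WHZ} assumes a circuit that prepares the amplitude-encoded initial state. We assume \eqref{eq:oracle} instead. Point values are what a classical grid method reads, and the oracle is available whenever the data are given by a formula, as in the examples of \cite{WHZ}.

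\subsection{Level set method}

The distribution $\psi$ of \cite{JL,WHZ} solves $\partial_t\psi+\mathbf F'(p)\cdot\nabla_x\psi=0$ with $\psi(0,x,p)=\delta(p-u_0^{[k]}(x))$. It is constant along straight lines. Hence, for fixed $(T,x)$,
\begin{equation}\label{eq:phi}
\psi(T,x,p)=\delta(\phi_k(p)),\qquad \phi_k(p)=p-u_0^{[k]}\big(x-T\mathbf F'(p)\big).
\end{equation}
The \emph{level-set observable} is
\begin{equation}\label{eq:ls}
\ls G=\frac1M\sum_k\int_I G(p)\,\delta(\phi_k(p))\,dp=\frac1M\sum_k\ \sum_{p:\,\phi_k(p)=0}\frac{G(p)}{|\phi_k'(p)|}.
\end{equation}

\textbf{Assumption (L).} For $1\le|\beta|\le2$ we have $|\partial^\beta u_0^{[k]}|\le1$, and $|F_\alpha''|,|F_\alpha'''|\le1$ on $I$. There are known constants $0<\kappa\le\frac14$ and $A\ge1$ such that $\ls1\le A$ and, for all $k$ and $p\in I$,
\begin{equation}\label{eq:kappa}
|\phi_k(p)|\le\kappa\quad\Longrightarrow\quad|\phi_k'(p)|\ge\kappa .
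\end{equation}

Condition \eqref{eq:kappa} keeps $(T,x)$ away from caustics, where \eqref{eq:ls} is undefined. It holds for some $\kappa$ whenever all roots are simple, and it allows any number of branches. The constants $\kappa$ and $A$ bound the Jacobian weights, which \cite{WHZ} absorbs into its constants. The chain rule gives
\begin{equation}\label{eq:phibounds}
|\phi_k'|\le\Lambda,\qquad|\phi_k''|\le dT+(dT)^2\le\Lambda^2 .
\end{equation}

\subsection{Entropy solutions and the rank of the flux}

A bounded function $v\in C([0,T];L^1_{\rm loc})$ is an entropy solution of $\partial_tv+\nabla_y\cdot f(v)=0$ if, for every $c\in\R$,
\begin{equation}\label{eq:kruzhkov}
\mathcal E_c[v]:=\partial_t|v-c|+\nabla_y\cdot\big[{\rm sgn}(v-c)\,(f(v)-f(c))\big]\le0
\end{equation}
in distributions. Every bounded datum has such a solution. If $f$ is $V$-Lipschitz, any two solutions satisfy \cite{Kruzhkov,HR}
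\begin{equation}\label{eq:L1}
\int_{|y|\le R}(v-\tilde v)^+(t,y)\,dy\le\int_{|y|\le R+Vt}(v_0-\tilde v_0)^+(y)\,dy .
\end{equation}
This gives uniqueness, the comparison principle and local $L^1$ contraction. In one dimension with convex $f$, the Hopf--Lax formula \cite{Lax} states that $v=\partial_yW$, where
\begin{equation}\label{eq:HL}
W(t,y)=\min_s\{W_0(y-ts)+tf^*(s)\},\qquad W_0(y)=\int_0^yv_0,\qquad f^*(s)=\sup_p\,\{ps-f(p)\}.
\end{equation}
For concave $f$, the minimum and supremum become a maximum and an infimum.

The \emph{rank} of $\mathbf F$ is the least $r$ for which
\begin{equation}\label{eq:rank}
\mathbf F(p)=\mathbf F_0+p\,\mathbf a+Qf(p),\qquad Q\in\R^{d\times r},\quad f:I\to\R^r .
\end{equation}
Any flux of the form $\mathbf b\,g(u)$ has rank at most one. This includes both examples of \cite{WHZ} and the Buckley--Leverett flux. A polynomial flux of degree $q$ has rank at most $q-1$ in every dimension.

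We assume $r\ge1$ and that \eqref{eq:rank} is supplied with $\|\mathbf a\|_\infty\le1$, with columns of $Q$ of $\ell^1$-norm at most $1$, and with each $f_j$ being $2d$-Lipschitz. This normalization is always possible. Indeed, for $\mathbf a=\mathbf F(1)-\mathbf F(0)$, the map $p\mapsto\mathbf F(p)-\mathbf F(0)-p\,\mathbf a$ is $2d$-Lipschitz into $\ell^1$ and spans an $r$-dimensional space. By Auerbach's lemma, that space has a basis of unit vectors whose coordinate functionals have norm one.

\begin{lem}[Reduction to slices]\label{lem:slice}
Let $u_0$ be bounded and Lipschitz. For $x_0\in\R^d$, let $v^{x_0}$ be the entropy solution on $\R^r$ with flux $f$ and datum $y\mapsto u_0(x_0+Qy)$. Then $u(t,x_0+t\mathbf a+Qy)=v^{x_0}(t,y)$ defines the entropy solution of \eqref{eq:scl}.
\end{lem}

\begin{proof}
Complete $Q$ to an invertible matrix $(Q\ Q')$ and write $x=t\mathbf a+Qy+Q'y'$. In these coordinates the entropy inequality for \eqref{eq:scl} is \eqref{eq:kruzhkov}, with no derivative in $y'$. By \eqref{eq:L1}, $v^{Q'y'}$ depends continuously on $y'$ in $C([0,T];L^1_{\rm loc})$. Integrating the inequalities for the slices over $y'$ shows that they form an entropy solution, which is unique.
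\end{proof}

We use this representative on every slice. Point values are undefined on shocks, so for $0<\rho\le1$ we define the \emph{entropy observable} as a cell average:
\begin{equation}\label{eq:ent}
\ent G=\frac1M\sum_k\frac1{\rho^r}\int_{[0,\rho]^r}G\big(u^{[k]}(T,x+Qy)\big)\,dy .
\end{equation}
Our query counts depend only polylogarithmically on $1/\rho$.

\textbf{Assumption (E).} The data belong to the Gevrey class $|\partial^\beta u_0^{[k]}|\le(|\beta|!)^2$, $|\beta|\ge1$.

Nothing is assumed about caustics or shocks. Remark~\ref{rem:rough} treats data of finite smoothness.

\section{Quantum Algorithms for Scalar Conservation Laws}\label{sec:alg}

Both algorithms write the observable as the mean of a function that can be computed from few values of the data. We first give the circuit for the mean and then define the two functions.

\subsection{Quantum circuit implementation}

Let $Y(k,l)\in[0,1]$ be a multiple of $2^{-n_b}$, where $k$ labels the datum and $l$ labels a cell. Let $U_Y$ be a reversible circuit that writes $Y(k,l)$ to a register, and let CMP flip an ancilla when $w<2^{n_b}Y$. With UNIF preparing the uniform superposition of labels, consider
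\begin{equation}\label{eq:circuit}
\Qcircuit @C=1.2em @R=0.9em {
\lstick{|0\rangle_{k,l}} & \gate{\mathrm{UNIF}} & \multigate{1}{U_Y} & \qw & \qw\\
\lstick{|0\rangle_Y} & \qw & \ghost{U_Y} & \multigate{2}{\mathrm{CMP}} & \qw\\
\lstick{|0\rangle_w} & \gate{H^{\otimes n_b}} & \qw & \ghost{\mathrm{CMP}} & \qw\\
\lstick{|0\rangle_a} & \qw & \qw & \ghost{\mathrm{CMP}} & \qw
}
\end{equation}
The ancilla equals $1$ with probability exactly $\overline Y$, the mean of $Y$.

\begin{lem}[\cite{BHMT}]\label{lem:mean}
Suppose that $\overline Y\le\theta$ and that circuit \eqref{eq:circuit} uses $q$ queries and $s$ gates. Put $R=\lceil\sqrt\theta/\eta+\eta^{-1/2}\rceil$. Then $\overline Y$ can be estimated within $\eta$, with probability at least $9/10$, using $O(Rq)$ queries and $\tO(Rs)$ gates. Classically, $O(1+\theta/\eta^2)$ evaluations of $Y$ suffice.
\end{lem}

\begin{proof}
By \cite[Theorem 12]{BHMT}, amplitude estimation with $R'$ iterations has error at most $2\pi\sqrt{\overline Y}/R'+\pi^2/R'^2$ with probability at least $8/\pi^2$. Take $R'=O(R)$ and the median of a constant number of runs. The classical bound is Chebyshev's inequality, because ${\rm Var}\,Y\le\overline Y$.
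\end{proof}

A classical circuit can be made reversible with constant overhead in size, so it suffices to describe $Y$ classically.

\subsection{Computing level-set observables}\label{subsec:lsalg}

Let $N_p$ be the power of two with $8\Lambda/\kappa\le N_p<16\Lambda/\kappa$, and put $h_p=2/N_p$ and $p_l=-1+lh_p$. Let $\delta$ be the largest power of two not exceeding $\eps\kappa^3/(512\Lambda^3)$. Fix a deterministic approximation $\tilde\phi_k$ of \eqref{eq:phi} with error at most $\delta^2$. One value of $\tilde\phi_k$ costs one query and $\tO(d)$ gates. We count zero as positive and write $G^\pm=\max(\pm G,0)$. For $0\le l<N_p$, define $Y^\pm(k,l)$ as follows.

\paragraph{Step 1: Branch detection.} Call the cell $[p_l,p_{l+1}]$ \emph{active} if $\tilde\phi_k$ has different signs at its endpoints. If it is not active, return $0$.

\paragraph{Step 2: Bisection.} Bisect the cell according to the sign of $\tilde\phi_k$ until its length is at most $\delta^2$. Let $\hat p$ be the left endpoint.

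\paragraph{Step 3: Jacobian weight.} Put $J=(\tilde\phi_k(\hat p+\delta)-\tilde\phi_k(\hat p))/\delta$. Return a number in $[0,1]$ within $\delta$ of $\kappa\,G^\pm(\hat p)/\max(|J|,\kappa)$.

\medskip
One evaluation of $Y^\pm$ uses $O(\log(1/\delta))$ queries and $\tO(d)$ gates.

\subsection{Computing entropy observables}\label{subsec:entalg}

Put $v_0(y)=u_0^{[k]}(x-T\mathbf a+Qy)$. By Lemma~\ref{lem:slice} and \eqref{eq:L1}, the $k$-th term of \eqref{eq:ent} depends only on the restriction of $v_0$ to a cube $D\subset\R^r$ of side $O(\Lambda)$.

\paragraph{Step 1: Interpolation.} Query $v_0$ on a grid in $D$ and form a piecewise polynomial interpolant of logarithmic degree.

\paragraph{Step 2: Evolution.} If $r=1$ and $f$ is a convex or concave polynomial, use \eqref{eq:HL} to compute the average of $v(T,\cdot)$ on the $l$-th subcell of $[0,\rho]$, and apply $G$ to it. Otherwise, run the Lax--Friedrichs scheme in $r$ dimensions and average $G(v)$ over $[0,\rho]^r$; the label $l$ is then unused. Neither variant makes further queries.

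\paragraph{Step 3: Normalization.} If the result is $g\in[-1,1]$, return $Y=(1+g)/2$.

\section{Error and Complexity Analysis}\label{sec:error}

We first bound the bias of the two estimators and then add the cost of averaging. For entropy observables, implicit constants and powers of logarithms may depend on $r$.

\subsection{Discretization error}

\begin{lem}[Level-set estimator]\label{lem:lserr}
Under {\rm(L)}, $\big|\kappa^{-1}N_p\overline{Y^\pm}-\ls{G^\pm}\big|\le\eps/4$. Each $\phi_k$ has at most $N_p$ roots.
\end{lem}

\begin{proof}
See Appendix~\ref{app:lserr}.
\end{proof}

\begin{lem}[Entropy estimator]\label{lem:enterr}
Under {\rm(E)}, the parameters in Section~\ref{subsec:entalg} can be chosen so that $|2\overline Y-1-\ent G|\le\eps/2$. One evaluation of $Y$ then uses $\tO(\Lambda^r)$ queries and a number of gates polynomial in $d$, $\Lambda$, $1/\rho$, $1/\eps$ and $\log M$. If $r=1$ and $f$ is a polynomial of bounded degree that is convex or concave on $I$, it uses $\tO(d\Lambda)$ gates.
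\end{lem}

\begin{proof}
See Appendix~\ref{app:enterr}.
\end{proof}

\subsection{Complexity analysis}

\begin{thm}[Total complexity of level-set observables]\label{thm:ls}
Under {\rm(L)}, a quantum algorithm estimates $\ls G$ to precision $\eps$ with
\[
\tO\left(\frac{\sqrt{A\Lambda}}{\kappa\eps}\right)\ \text{queries}\qquad\text{and}\qquad\tO\left(\frac{d\sqrt{A\Lambda}}{\kappa\eps}\right)\ \text{gates}.
\]
A classical randomized algorithm does so with $\tO(A\Lambda/(\kappa\eps)^2)$ queries, and a deterministic one with $\tO(M\Lambda/\kappa)$ queries. Both use $\tO(d)$ bit operations per query.
\end{thm}

\begin{proof}
Lemma~\ref{lem:lserr} gives $\overline{Y^\pm}\le\theta:=2\kappa A/N_p$. Apply Lemma~\ref{lem:mean} to $Y^+$ and $Y^-$ with $\eta=\kappa\eps/(4N_p)$, and return $N_p/\kappa$ times the difference of the estimates. With probability at least $4/5$, the two biases and the two estimation errors are each at most $\eps/4$. Since $N_p=O(\Lambda/\kappa)$, we have $R=O(\sqrt{A\Lambda}/(\kappa\eps))$ and $\theta/\eta^2=O(A\Lambda/(\kappa\eps)^2)$. The deterministic algorithm sums all $MN_p$ values of $Y^\pm$.
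\end{proof}

\begin{remark}[Comparison with the Schr\"odingerised algorithm]
For fixed $\kappa$ and $A$ and for $dT\ge1$, the gate count is $\tO(d^{3/2}T^{1/2}\eps^{-1})$. If no bound on $\ls1$ is known, one can always take $A=N_p/\kappa$, which gives $\tO(d^2T\kappa^{-2}\eps^{-1})$.

The circuit of \cite{WHZ} approximates \eqref{eq:ls} with the delta function replaced by a kernel $\delta_\omega$ of width $\omega\le\frac12$. That quantity can be estimated without \eqref{eq:kappa}. Its integrand $G(p)\delta_\omega(\phi_k(p))$ is bounded by $O(1/\omega)$ and is $O(\Lambda/\omega^2)$-Lipschitz. Lemma~\ref{lem:mean}, applied to a Riemann sum with $O(\Lambda/(\omega^2\eps))$ nodes, therefore needs $R=O(1/(\omega\eps))$. For the width $\omega=\Theta(\eps^{1/4})$ used in \cite{WHZ}, the cost is $\tO(d\,\eps^{-5/4})$ gates.
\end{remark}

\begin{thm}[Total complexity of entropy observables]\label{thm:ent}
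Let the flux have fixed rank $r$, and assume {\rm(E)}. For every $T>0$, a quantum algorithm estimates $\ent G$ to precision $\eps$ with
\[
\tO(\Lambda^r/\eps)\ \text{queries}
\]
and a number of gates polynomial in $d$, $\Lambda$, $1/\rho$, $1/\eps$ and $\log M$. A classical algorithm does so with $\tO(\Lambda^r\min(M,\eps^{-2}))$ queries. If $r=1$ and $f$ is a convex or concave polynomial of bounded degree, as for the Burgers and traffic-flow equations, the quantum algorithm uses $\tO(d\Lambda/\eps)$ gates.
\end{thm}

\begin{proof}
Combine Lemma~\ref{lem:enterr} with Lemma~\ref{lem:mean}, taking $\theta=1$ and $\eta=\eps/4$. If $M<\eps^{-2}$, the classical algorithm instead interpolates all $M$ data and computes $\overline Y$ exactly.
\end{proof}

\begin{remark}[Finite smoothness]\label{rem:rough}
Suppose that only the derivatives of order at most $s\ge1$ are bounded. Appendix~\ref{app:enterr} requires interpolation error $\delta=\Theta(\eps(\rho/\Lambda)^r)$. This is achieved with $s$ nodes per direction on cubes of side $\Theta(\delta^{1/s})$. The query counts are multiplied by $O(\delta^{-r/s})$, so the cost remains polynomial at fixed rank even for Lipschitz data.
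\end{remark}

\section{Lower Bounds}\label{sec:lower}

We now show that the query counts above cannot be improved by more than logarithmic factors. The bounds concern the Cauchy problem on $\R^d$. They apply to every algorithm that learns the data through \eqref{eq:oracle}, including one that uses the oracle to prepare an amplitude encoding.

\subsection{Optimality of the algorithms}

\begin{thm}[Level-set observables]\label{thm:lslower}
Take the Burgers flux $F_\alpha(p)=p^2/2$ and $G=1$. There are absolute constants $\kappa,A,C,\eps_0>0$ with the following property. For $dT\ge C$ and $\eps\le\eps_0$, estimating $\ls G$ under {\rm(L)} requires $\Omega(\sqrt\Lambda/\eps)$ quantum queries and $\Omega(\Lambda/\eps^2)$ classical queries.
\end{thm}

\begin{thm}[Entropy observables]\label{thm:entlower}
Take $G(p)=p$, any $\rho\in(0,1]$, and data satisfying {\rm(E)}.
\begin{enumerate}
\item[(a)] Fix $r$. For $d\ge r$, $dT\ge C_r$ and $\eps\le\eps_r$, there is a piecewise linear flux of rank $r$ for which estimating $\ent G$ requires $\Omega(\Lambda^r/\eps)$ quantum queries and $\Omega(\Lambda^r/\eps^2)$ classical queries. For $r=1$, both bounds also hold for the Burgers flux.
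\item[(b)] For every $d$, there are a $C^\infty$ flux with $|F_\alpha'|,|F_\alpha''|,|F_\alpha'''|\le1$ and a time $T=O(d^3)$ for which precision $\eps=1/(6d+12)$ requires $\Omega(2^{d/2})$ quantum queries, already for $M=1$.
\end{enumerate}
In the hard instances each $u^{[k]}(T,\cdot)$ is constant near $x$, so the bounds also hold for point values.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:lslower} and~\ref{thm:entlower}]
See Appendices~\ref{app:bits}--\ref{app:entlower}. Except in part (b), the hard ensembles have $M=\Theta(\eps^{-1})$ members in the quantum case and $M=\Theta(\eps^{-2})$ members in the classical case.
\end{proof}

\begin{remark}[Quantum advantage]
For fixed $\kappa$, $A$ and $r$, and in the worst case over $M$, the results are as follows.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline
Observable & Quantum queries & Classical queries & Quantum gates\\
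\hline
Level set, \cite{WHZ} & -- & -- & $\tO(d^4T^4\eps^{-27/4})$\\
Level set & $\tT(\sqrt{dT}/\eps)$ & $\tT(dT/\eps^2)$ & $\tO(d^{3/2}T^{1/2}/\eps)$\\
Entropy, Burgers flux & $\tT(dT/\eps)$ & $\tT(dT/\eps^2)$ & $\tO(d^2T/\eps)$\\
Entropy, rank $r$ & $\tT((dT)^r/\eps)$ & $\tT((dT)^r/\eps^2)$ & polynomial\\
\hline
\end{tabular}
\end{center}
The query advantage for level-set observables is therefore quadratic, and it holds against every classical algorithm. The gap that is exponential in $d$ in \cite{WHZ} comes from the comparison with a full spatial grid. For a single datum, Theorem~\ref{thm:ls} gives a classical algorithm with $\tO(d^2T)$ bit operations.
\end{remark}

\subsection{A funnel of nested shocks}\label{subsec:funnel}

Theorem~\ref{thm:entlower} rests on the following exact solutions in $\R^r$. Let $S$ be the primitive of $e^{-1/(s(1-s))}\ind_{(0,1)}(s)$, normalized so that $S=0$ on $(-\infty,0]$ and $S=1$ on $[1,\infty)$. This standard Gevrey step satisfies $S(s)+S(1-s)=1$ and $|S^{(m)}|\le C^m(m!)^2$ for an absolute constant $C$. For $1\le j\le r$, define a piecewise linear flux and a smooth flux by
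\[
f_j^{\rm pl}(p)=\min(p-j,0),\qquad f_j^{\rm sm}(p)=(p-j)\big(1-S(p-j)\big).
\]
The background state is the staircase
\[
B=\sum_{j=0}^r\ind_{E_j},\qquad E_0=\R^r,\quad E_j=\{y_1>0,\dots,y_j>0\}.
\]
For a set $H\subset\R^r$, let $\mathcal R_jH$ be obtained by replacing each section of $H$ parallel to the $y_j$-axis by the interval $(0,m)$, where $m$ is the measure of that section. For a compactly supported function $h$, put
\begin{equation}\label{eq:H}
H_1=\Big\{y:\ 0<y_1<\max_{b\in\R}\int_b^\infty h(s,y_2,\dots,y_r)\,ds\Big\},\qquad H_j=\mathcal R_jH_{j-1}\quad(2\le j\le r).
\end{equation}

\begin{lem}[Funnel]\label{lem:funnel}
Let $h$ be continuous and supported in $[0,\ell]^r$, with $|h|\le1$. Put $t_j=(4j-2)\ell$ and $\mathbf t=(t_1,\dots,t_r)$. The entropy solution with flux $f^{\rm pl}$ and datum $B(y)-h(y+\mathbf t)$ satisfies
\[
v(4r\ell,y)=r+1-\ind_{H_r}(y)\qquad\text{for a.e. }y\in E_r .
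\]
If $h\ge0$, the same holds for the flux $f^{\rm sm}$.
\end{lem}

\begin{proof}
See Appendix~\ref{app:funnel}.
\end{proof}

The perturbation first runs into the jump at $y_1=0$ and leaves a dent in it. The dent slides along that jump until it meets the jump at $y_2=0$, and so on. A bump placed anywhere in the cube thus arrives at the corner of $E_r$ with its height intact. The operators $\mathcal R_j$ are the coordinate compressions of extremal set theory, and the view of shocks as rearrangements goes back to Brenier \cite{Brenier}.

\section{Conclusion}

We determined, up to logarithms, the quantum and classical query complexity of ensemble observables for multivalued solutions away from caustics and for entropy solutions with flux of fixed rank. For multivalued solutions, the gate count improves on \cite{WHZ} in $d$, $T$ and $\eps$. For entropy solutions, the exponent of the cost is the rank of the flux, and unrestricted rank leads to exponential cost even on a quantum computer.

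Several questions remain open. Our optimality statements concern queries, and outside the convex or concave rank-one case our gate bound for entropy solutions is only polynomial. For $r\ge2$, the matching quantum lower bound uses a piecewise linear flux; for $f^{\rm sm}$ the proof gives $\Omega(\Lambda^{r/2}/\eps)$. Finally, the upper bounds include periodic data, but the lower bounds do not cover a torus of fixed size.

\begin{thebibliography}{99}
\bibitem{Lax} P. D. Lax, ``Hyperbolic systems of conservation laws II,'' \emph{Comm. Pure Appl. Math.} 10, 537--566, 1957.
\bibitem{LW} M. J. Lighthill and G. B. Whitham, ``On kinematic waves II,'' \emph{Proc. R. Soc. A} 229, 317--345, 1955.
\bibitem{JO} S. Jin and S. Osher, ``A level set method for the computation of multivalued solutions to quasi-linear hyperbolic PDEs and Hamilton--Jacobi equations,'' \emph{Commun. Math. Sci.} 1, 575--591, 2003.
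\bibitem{Kruzhkov} S. N. Kruzhkov, ``First order quasilinear equations in several independent variables,'' \emph{Math. USSR-Sb.} 10, 217--243, 1970.
\bibitem{JL} S. Jin and N. Liu, ``Quantum algorithms for computing observables of nonlinear partial differential equations,'' arXiv:2202.07834.
\bibitem{WHZ} K. Wang, J. Hu and L. Zhang, ``An efficient explicit implementation of a quantum algorithm with quantum advantage for nonlinear scalar conservation laws,'' arXiv:2608.09675.
\bibitem{JLY} S. Jin, N. Liu and Y. Yu, ``Quantum simulation of partial differential equations via Schr\"odingerization,'' \emph{Phys. Rev. Lett.} 133, 230602, 2024.
\bibitem{LYLW} J. Li, G. Yang, J. Leng and X. Wu, ``Resource-efficient quantum simulation of transport phenomena via Hamiltonian embedding,'' arXiv:2602.03099.
\bibitem{PBLS} P. Pfeffer, P. Brearley, S. Laizet and J. Schumacher, ``Spectral quantum algorithm for passive scalar transport in shear flows,'' arXiv:2505.10136.
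\bibitem{JLvisc} S. Jin and N. Liu, ``Quantum algorithms for viscosity solutions to nonlinear Hamilton--Jacobi equations based on an entropy penalisation method,'' arXiv:2512.07919.
\bibitem{JLLY} S. Jin, N. Liu, M. Luk\'a\v{c}ov\'a-Medvid'ov\'a and Y. Yuan, ``Quantum algorithms for Young measures: applications to nonlinear partial differential equations,'' arXiv:2604.11825.
\bibitem{YMC} C.-C. Ye, T.-Y. Ma and Z.-Y. Chen, ``Quantum and classical information costs of resolving entropy production at shocks,'' arXiv:2612.21519.
\bibitem{ACCK} A. Ameri, J. Carolan, A. M. Childs and H. Krovi, ``Quantum lower bounds for simulating fluid dynamics,'' arXiv:2603.12161.
\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca and A. Tapp, ``Quantum amplitude amplification and estimation,'' \emph{Contemp. Math.} 305, 53--74, 2002.
\bibitem{Novak} E. Novak, ``Quantum complexity of integration,'' \emph{J. Complexity} 17, 2--16, 2001.
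\bibitem{Montanaro} A. Montanaro, ``Quantum speedup of Monte Carlo methods,'' \emph{Proc. R. Soc. A} 471, 20150301, 2015.
\bibitem{LMS} N. Linden, A. Montanaro and C. Shao, ``Quantum vs.\ classical algorithms for solving the heat equation,'' \emph{Commun. Math. Phys.} 395, 601--641, 2022.
\bibitem{HR} H. Holden and N. H. Risebro, \emph{Front Tracking for Hyperbolic Conservation Laws}, 2nd ed., Springer, 2015.
\bibitem{Brenier} Y. Brenier, ``Averaged multivalued solutions for scalar conservation laws,'' \emph{SIAM J. Numer. Anal.} 21, 1013--1037, 1984.
\bibitem{Kuznetsov} N. N. Kuznetsov, ``Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation,'' \emph{USSR Comput. Math. Math. Phys.} 16(6), 105--119, 1976.
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{Ambainis} A. Ambainis, ``Quantum lower bounds by quantum arguments,'' \emph{J. Comput. Syst. Sci.} 64, 750--767, 2002.
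\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:lserr}}\label{app:lserr}

Fix $k$ and omit it from the notation.

\paragraph{Part I: each root is counted once.}
Since $|\phi(p)|\ge|p|-\frac12$, the set $\{|\phi|\le\kappa\}$ lies in $[-\frac34,\frac34]$. By \eqref{eq:kappa}, each of its components is an interval on which $\phi$ runs monotonically between $-\kappa$ and $\kappa$. Thus components correspond bijectively to roots.

If $\tilde\phi$ has different signs at the ends of an interval, that interval contains a point with $|\phi|\le\delta^2$. Indeed, either $\phi$ changes sign there or one of the computed signs is wrong. On an active cell we therefore have $|\phi|\le\delta^2+\Lambda h_p\le\kappa$, so the cell lies in a component.

Within a component, consecutive grid values of $\phi$ differ by at least $\kappa h_p>2\delta^2$. Hence the grid values of $\tilde\phi$ are strictly monotone there. At the first and last grid points of the component, $\phi$ has opposite signs and $|\phi|\ge\kappa-\Lambda h_p>\delta^2$. Each component therefore contains exactly one active cell. In particular, there are at most $N_p$ roots.

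\paragraph{Part II: error in one weight.}
Let $p_*$ be the root associated with an active cell. The last bisection interval contains a point with $|\phi|\le\delta^2$, so $|\hat p-p_*|\le\delta^2+\delta^2/\kappa\le\delta$. By the mean value theorem and \eqref{eq:phibounds},
\[
|J-\phi'(p_*)|\le2\delta+2\Lambda^2\delta\le4\Lambda^2\delta .
\]
The function $s\mapsto\kappa/\max(|s|,\kappa)$ is bounded by $1$ and is $\kappa^{-1}$-Lipschitz. Consequently,
\[
\Big|Y^\pm-\frac{\kappa\,G^\pm(p_*)}{|\phi'(p_*)|}\Big|\le2\delta+\frac{4\Lambda^2\delta}\kappa\le\frac{6\Lambda^2\delta}\kappa .
\]
Sum over the active cells, divide by $\kappa$ and average over $k$. The total error is at most $6N_p\Lambda^2\delta/\kappa^2\le96\Lambda^3\delta/\kappa^3\le\eps/4$. \qed

\section{Proof of Lemma \ref{lem:enterr}}\label{app:enterr}

\paragraph{Part I: interpolation.}
The columns of $Q$ have $\ell^1$-norm at most one, so (E) gives $|\partial_{y_j}^mv_0|\le(m!)^2$. Cover $D$ by cubes of side $2^{-r}/m$, and interpolate on each cube at $m$ equispaced nodes per direction. Let $P_j$ denote interpolation in direction $j$. The one-dimensional remainder formula gives
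\[
\|v_0-P_jv_0\|_\infty\le(2^{-r}/m)^m\,m!\le2^{-rm}.
\]
The $i$-th Lagrange basis polynomial is bounded by $\binom{m-1}i$, so $\|P_j\|\le2^m$. The identity $1-P_1\cdots P_r=\sum_jP_1\cdots P_{j-1}(1-P_j)$ now bounds the error of the tensor interpolant by $r2^{-m}$. Errors in the nodal values are amplified by at most $2^{rm}$.

Uniform error $\delta$ is therefore achieved with $m=O(\log(1/\delta))$ and $O(\Lambda^rm^{2r})$ queries of logarithmic precision. Each query address costs $\tO(d)$ gates.

\paragraph{Part II: general flux.}
Replace $v_0$ by $v_0\ind_D$. This does not change the observable, and the new datum has total variation $O(\Lambda^r)$. Rescale time so that each flux component is $1$-Lipschitz and the final time is $2dT\le2\Lambda$.

Consider the monotone Lax--Friedrichs scheme with mesh $\Delta$ and time step $\Theta(\Delta)$, started from cell averages. Kuznetsov's estimate \cite{Kuznetsov,HR} bounds its $L^1$ error at time $t$ by $C_r(\Delta+\sqrt{t\Delta})$ times the total variation of the datum. The scheme is $L^1$-contractive, so starting instead from the values of the interpolant at the cell centres adds $O(\Lambda^r(\delta+\Delta))$. The error in the cell average of $G(v)$ is thus
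\[
O\Big((\Lambda/\rho)^r\big(\delta+\Delta+\sqrt{\Lambda\Delta}\big)\Big).
\]
This is at most $\eps/4$ for a suitable $\delta=\Theta(\eps(\rho/\Lambda)^r)$ and $\Delta=\Theta(\delta^2/\Lambda)$. The scheme performs $O((\Lambda/\Delta)^{r+1})$ arithmetic operations. By contractivity, rounding errors accumulate additively, so logarithmically many bits keep their total below $\eps/4$.

\paragraph{Part III: convex or concave flux of rank one.}
Let $f$ be convex; for concave $f$, replace minima by maxima. Applying \eqref{eq:L1} to $v_0$ and its translates shows that $v(T,\cdot)$ has total variation $O(\Lambda)$ on $[0,\rho]$.

Divide $[0,\rho]$ into $N_y$ subcells of length $\Delta=\rho/N_y$. The average of $v(T,\cdot)$ on the $l$-th subcell is
\[
\bar v_l=\frac{W(T,(l+1)\Delta)-W(T,l\Delta)}\Delta .
\]
The mean of $G(\bar v_l)$ over $l$ differs from the cell average of $G(v)$ by $O(\Lambda/N_y)$. This is at most $\eps/4$ for a suitable $N_y=\Theta(\Lambda/\eps)$. It remains to compute $W(T,y)$ within $\eps\Delta/16$, clip $\bar v_l$ to $I$, and evaluate $G$ within $\eps/8$.

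Extend $f$ by its tangent lines outside $I$ and substitute $s=f'(p)$ in \eqref{eq:HL}. This gives
\[
W(T,y)=\min_{p\in I}\big\{W_0(y-Tf'(p))+T\big(pf'(p)-f(p)\big)\big\}.
\]
Integrate the interpolant of Part I, with $\delta$ a small multiple of $\eps\Delta/\Lambda$. This approximates $W_0$ within $\eps\Delta/64$ by a function with $\tO(\Lambda)$ polynomial pieces of logarithmic degree. Rounding the parameters and coefficients to polylogarithmically many bits changes the objective by at most another $\eps\Delta/64$.

For each piece $[s,s']$, we must minimize a univariate polynomial of logarithmic degree over $\{p\in I:\ s\le y-Tf'(p)\le s'\}$. Solvability of a system of univariate polynomial inequalities is decidable in time polynomial in the degrees and bit lengths \cite[Chapter 10]{BPR}. Bisection on the value therefore finds this minimum within $\eps\Delta/64$ by a circuit of polylogarithmic size. Taking the least value over all pieces costs $\tO(\Lambda)$ gates. With the query addresses, the total is $\tO(d\Lambda)$. \qed

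\section{Proof of Lemma \ref{lem:funnel}}\label{app:funnel}

\paragraph{Stage I: one shock in one dimension.}
Let $q$ be supported in $[-2\ell,0]$, with $|q|\le1$. Let $w$ be the entropy solution of
\[
\partial_tw+\partial_s\min(w,0)=0,\qquad w(0,s)=\ind_{s>0}-q(s).
\]
Then $|w|\le1$. By the concave form of \eqref{eq:HL}, $w=\partial_sW$ with $W(t,s)=\max_{[s-t,s]}W_0$. Here $W_0(s)=\int_s^0q$ for $s\le0$ and $W_0(s)=s$ for $s\ge0$.

Put $m=\max_{s\le0}W_0(s)\in[0,2\ell]$. Since $W_0$ is constant on $(-\infty,-2\ell]$, we have $W(4\ell,s)=\max_{(-\infty,s]}W_0$ for every $s$. Hence
\begin{equation}\label{eq:absorb}
w(4\ell,s)=\ind_{s>m}+g(s),\qquad0\le g\le1,\qquad g=0\ \text{on }(0,\infty).
\end{equation}

If $q\ge0$, then $W_0$ is nonincreasing on $(-\infty,0]$ and increasing afterwards. So $W(t,s)=\max\{W_0(s-t),W_0(s)\}$, and there is $\sigma(t)\in[0,t]$ with
\begin{equation}\label{eq:positive}
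w(t,s)=-q(s-t)\quad(s<\sigma(t)),\qquad w(t,s)=1\quad(s>\sigma(t)).
\end{equation}
In this case $g=0$ and $m=\int q$.

\paragraph{Stage II: construction of $v$.}
Introduce the moving coordinates $\xi_i=y_i+t_i-t$. The $j$-th \emph{sweep} is the time interval $[4(j-1)\ell,4j\ell]$. During this sweep we apply Stage I in the variable $s=y_j$, with time measured from the start of the sweep and with parameters $y_1,\dots,y_{j-1},\xi_{j+1},\dots,\xi_r$. The profile is
\[
q(s)=\begin{cases}h(s+2\ell,\xi_2,\dots,\xi_r),&j=1,\\ \ind_{H_{j-1}}(y_1,\dots,y_{j-1},s+2\ell,\xi_{j+1},\dots,\xi_r),&j\ge2.\end{cases}
\]
It is supported in $[-2\ell,-\ell]$, because $H_{j-1}\subset[0,\ell]^r$. Call the resulting solution $w_j$, and put $P_j=w_j-\ind_{y_j>0}$.

Let $g=g(y_1,\xi_2,\dots,\xi_r)$ be the remainder in \eqref{eq:absorb} for $j=1$. Define
\[
v=B+P_1\quad\text{during sweep }1,\qquad v=B+g+P_j\quad\text{during sweep }j\ge2 .
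\]
At $t=0$ this is the required datum. By \eqref{eq:absorb}, at the end of sweep $j$,
\begin{equation}\label{eq:endsweep}
v=B+g-\ind_{H_j}(y_1,\dots,y_j,\xi_{j+1},\dots,\xi_r).
\end{equation}
At that time $\xi_{j+1}=y_{j+1}+2\ell$, so consecutive sweeps agree and $v$ is continuous in $L^1_{\rm loc}$. Since $g=0$ on $E_r$, formula \eqref{eq:endsweep} with $j=r$ is the assertion of the lemma. It remains to verify \eqref{eq:kruzhkov} within each sweep.

\paragraph{Stage III: the entropy inequality for $f^{\rm pl}$.}
Write $a\wedge b=\min(a,b)$. The $i$-th entropy flux is $\Phi_i(v)=|v\wedge i-c\wedge i|$. The function $B\wedge i=\sum_{j<i}\ind_{E_j}$ does not depend on $y_i$. Therefore $\mathcal E_c[B]=0$, and
\begin{equation}\label{eq:diff}
\mathcal E_c[v]=\partial_t\big(|v-c|-|B-c|\big)+\sum_i\partial_{y_i}\big(\Phi_i(v)-\Phi_i(B)\big).
\end{equation}
For $j\ge2$, the function $g$ vanishes on $\{y_1>0\}$ and $P_j$ vanishes on $\{y_1<0\}$. Their contributions to the differences in \eqref{eq:diff} therefore add, and we treat them separately.

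Where $P_j\ne0$, we have $y\in E_{j-1}$. If $j<r$, we also have $\xi_{j+1}\le\ell$, which gives $y_{j+1}\le-\ell$. At these points $B=j+\ind_{y_j>0}$ and $v=j+w_j$, and both lie in $[j-1,j+1]$. For $i<j$, the $i$-th flux difference vanishes. For $i>j$, it equals $|v-c|-|B-c|$. In the moving coordinates, $\partial_t+\sum_{i>j}\partial_{y_i}$ becomes $\partial_t$. With $c'=c-j$, the contribution of $P_j$ is thus
\[
\partial_t|w_j-c'|+\partial_{y_j}|w_j\wedge0-c'\wedge0| .
\]
This is nonpositive, because $w_j$ is an entropy solution for each value of the parameters.

Where $g\ne0$, we have $B=1$ and $v\in[1,2]$. The first flux difference vanishes, and all the others equal $|v-c|-|B-c|$. This function depends only on $y_1,\xi_2,\dots,\xi_r$, so it is annihilated by $\partial_t+\sum_{i\ge2}\partial_{y_i}$. The contribution of $g$ is zero, and $v$ is the entropy solution.

\paragraph{Stage IV: the smooth flux.}
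Let $h\ge0$, so that $g=0$. By \eqref{eq:positive}, $v$ takes values in $[0,1]\cup\{2,\dots,r+1\}$.

We claim that $\ind_{v\ge i+1}$ is nondecreasing in $y_i$ at all times. Before sweep $i$ it equals $\ind_{E_i}$. During sweep $i$ the claim follows from \eqref{eq:positive}. At the end of that sweep, $v$ itself is nondecreasing in $y_i$, by \eqref{eq:endsweep}. The comparison principle for $f^{\rm pl}$, applied to translates of $v$, preserves this property afterwards.

Now write $f_i^{\rm sm}=f_i^{\rm pl}+b_i$. Then $b_i\ge0$, and $b_i$ vanishes outside $(i,i+1)$. In particular $b_i(v)=0$. Changing the flux adds to $\mathcal E_c[v]$ the terms
\[
-b_i(c)\,\partial_{y_i}{\rm sgn}(v-c)=-2b_i(c)\,\partial_{y_i}\ind_{v\ge i+1}\le0 .
\]
So the same function $v$ is the entropy solution for $f^{\rm sm}$. \qed

\section{Two counting problems}\label{app:bits}

The input consists of $M$ blocks of bits, and each block has a value in $\{0,1\}$. We use two kinds of block.

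A \emph{search block} has $K$ bits, at most one of which is $1$. Its value is their sum.

A \emph{majority block} of depth $r$ has bits $Z_0(i_1,\dots,i_r)=z_{\mathbf i}$, with $\mathbf i\in\{0,\dots,2n\}^r$. For $1\le j\le r$, let $Z_j(i_{j+1},\dots,i_r)$ be the majority of $Z_{j-1}$ over $i_j$. We promise that each of these majorities is taken over bits with exactly $n$ or $n+1$ ones. The value of the block is $Z_r$.

\begin{lem}\label{lem:bits}
{\rm(i)} Let $M=2m+1$ with $m\ge0$. Deciding whether $m$ or $m+1$ blocks have value $1$ requires $\Omega(M\sqrt K)$ quantum queries for search blocks, and $\Omega(M(n+1)^r)$ for majority blocks.

{\rm(ii)} Let $\eta\le1/20$ and $M\ge100/\eta^2$. Estimating the fraction of search blocks with value $1$ within $\eta$ requires $\Omega(K/\eta^2)$ classical queries.
\end{lem}

\begin{proof}
(i) We use the following case of the adversary bound \cite{Ambainis}. Suppose that every negative input is at Hamming distance one from at least $a$ positive inputs, and every positive input from at least $b$ negative inputs. Then $\Omega(\sqrt{ab})$ quantum queries are necessary.

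For search blocks, $a=(m+1)K$ and $b=m+1$. A majority block has $(n+1)^r$ paths from the root to a leaf along which all values agree. Flipping the leaf of such a path flips the whole path and preserves the promise. Thus $a=b=(m+1)(n+1)^r$.

(ii) Let each block independently contain a $1$ with probability $\theta\in\{\frac12,\frac12+5\eta\}$, at a uniform position. By Chebyshev's inequality, the fraction is within $\eta$ of $\theta$ except with probability $1/400$. A correct algorithm therefore identifies $\theta$ with probability at least $0.66$. By Pinsker's inequality, its two transcript distributions have relative entropy $\Omega(1)$.

A repeated query, or a query to a block whose $1$ has been found, has a determined answer. Otherwise, after $i<K$ zeros in a block, a new position in it holds a $1$ with probability $\theta/(K-i\theta)$. For $\theta\in[\frac12,\frac34]$ this lies in $[\frac1{2K},\frac34]$, and its derivative in $\theta$ is at most $16/K$. The relative entropy of Bernoulli laws with parameters $a,b$ is at most $(a-b)^2/(b(1-b))$. Each query thus contributes at most $8K(80\eta/K)^2=O(\eta^2/K)$, and the chain rule completes the proof.
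\end{proof}

In the reductions below, the $k$-th datum encodes the $k$-th block, and each point value depends on at most one bit. A query to \eqref{eq:oracle} can therefore be simulated by two bit queries. The observable of one datum will have the form $a_0+a_1\cdot(\text{value of the block})$, with known $a_0$ and $a_1\ne0$. Precision $\eps$ then solves problem (i) for the largest odd $M\le|a_1|/(3\eps)$, and problem (ii) with $\eta=\eps/|a_1|$.

\section{Proof of Theorem \ref{thm:lslower}}\label{app:lslower}

Put $\lambda=dT$ and $x=0$, and take data of the form $u_0(x)=g(-\sum_\alpha x_\alpha)$. Then $\phi(p)=p-g(\lambda p)$.

Let $c\le\frac18$ be a small positive constant. Choose a smooth function $\vartheta$ with $0\le\vartheta'\le1$, with $\vartheta(p)=p-c$ on $[0,\frac14]$, and with $\vartheta'=0$ outside $[-\frac c2,\frac14+\frac c2]$. Then $|\vartheta|\le\frac14$. The function $p-\vartheta(p)$ equals $c$ on $[0,\frac14]$, is at least $c/2$ for $p\ge-c/2$, and has slope $1$ for $p\le-c/2$. It has exactly one root, of weight $1$.

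Define a bump $b$ supported in $[0,1]$ and symmetric about $\frac12$ by
\[
b(s)=2c\left[\Big(1-\frac1\lambda\Big)\frac{S(4s)+S(4s-1)}2+\frac{S(2s)}\lambda\right],\qquad0\le s\le\tfrac12 .
\]
It takes the value $c$ exactly at $s=\frac14$ and $s=\frac34$, where $\lambda|b'|=4cS'(\frac12)$. The set $\{s\in[0,\frac12]:|b(s)-c|\le c/4\}$ lies in a compact subinterval of $(0,\frac12)$ that does not depend on $\lambda$. On that interval, $\lambda b'(s)\ge4cS'(2s)\ge\kappa$ for some constant $\kappa\in(0,c/4]$.

For a search block $z$ with $K=\lfloor\lambda/4\rfloor$ bits, put
\[
g(s)=\vartheta(s/\lambda)+\sum_{i=0}^{K-1}z_i\,b(s-i).
\]
Then $|g|\le\frac12$. If $c$ is small and $\lambda$ is large, we also have $|g'|,|g''|\le1$. If $z_i=1$, then $\phi(p)=c-b(\lambda p-i)$ for $\lambda p\in[i,i+1]$. Elsewhere $\phi(p)=p-\vartheta(p)$. Hence \eqref{eq:kappa} holds, and the observable of this datum is
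\[
1+a_1\sum_iz_i,\qquad a_1=\frac1{2cS'(1/2)} .
\]
Assumption (L) holds with $A=1+a_1$. Since $K=\Theta(\Lambda)$, Lemma~\ref{lem:bits} gives both bounds. \qed

\section{Proof of Theorem \ref{thm:entlower}}\label{app:entlower}

We first construct Gevrey data on $\R^r$ whose entropy solution displays the value of a block on a cube of side $2$. We then embed these data in $\R^d$. Throughout, $\chi(s)=S(s)S(16-s)$. This bump is supported in $[0,16]$, equals $1$ on $[1,15]$, and has integral $15$.

\paragraph{Stage I: smoothing the staircase.}
Let $\tilde B(y)=\sum_{j=0}^r\prod_{i\le j}S(y_i)$ and $\mathbf e=(1,\dots,1)$. Then $B(y-\mathbf e)\le\tilde B(y)\le B(y)$.

The set $H_r$ in \eqref{eq:H} does not change when $h$ is translated. Suppose that $h$ is supported in a fixed cube of side $\ell-1$, and translate that cube to $[1,\ell]^r$. Take the datum
\[
v_0(y)=\tilde B(y)-h(y+\mathbf t).
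\]
Lemma~\ref{lem:funnel} applies to both $h$ and $h(\cdot+\mathbf e)$. The comparison principle then gives
\begin{equation}\label{eq:sandwich}
r+1-\ind_{H_r}(y-\mathbf e)\le v(4r\ell,y)\le r+1-\ind_{H_r}(y)\qquad\text{for a.e. }y\in(1,\infty)^r .
\end{equation}
This holds for $f^{\rm pl}$, and also for $f^{\rm sm}$ if $h\ge0$.

\paragraph{Stage II: search.}
For bits indexed by $\mathbf i\in\{0,\dots,N-1\}^r$, put
\[
h_z(y)=\sum_{\mathbf i}z_{\mathbf i}\prod_{j=1}^r\chi(y_j-16i_j).
\]
Let $z$ be a search block with $K=N^r$ bits, and take $h=h_z$. If $z=0$, then $H_r$ is empty. Otherwise $h$ dominates the indicator of a cube of side $14$, so $H_r\supset(0,14)^r$. By \eqref{eq:sandwich}, for either flux,
\begin{equation}\label{eq:or}
v(4r\ell,\cdot)=r+1-\sum_{\mathbf i}z_{\mathbf i}\qquad\text{on }(1,14)^r .
\end{equation}

\paragraph{Stage III: recursive majority.}
Let $z$ be a majority block, and put $N=2n+1$ and $L=16N$. Each sweep must now distinguish $n$ bumps from $n+1$, so the bumps must have equal widths up to $O(1/n)$. We achieve this with a mask that does not depend on $z$. It uses the maximum in \eqref{eq:H} to produce sharp edges from smooth data.

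Write $y=(y_1,y')$. With $K_0=30\|\chi'\|_\infty$ and $2\le j\le r$, put
\[
U(s)=15n\Big(1+\cos\frac{\pi s}8\Big),\quad e_j(s)=\chi\Big(\frac{s-L}{K_0n}-16(j-2)\Big),\quad\zeta(y')=\prod_{j=2}^rS(y_j+1)S(L+1-y_j),
\]
and define
\[
h(y)=h_z(y)-\zeta(y')\sum_{j=2}^re_j'(y_1)\,U(y_j).
\]
The terms occupy consecutive intervals in $y_1$, and each is bounded by $1$. So $|h|\le1$, and $h$ is supported in a cube of side $O(n)$. The factor $n$ in $U$ cancels the factor $1/n$ in $e_j'$, so $h$ satisfies Gevrey bounds that are uniform in $n$ and $z$. Integrating from the right in $y_1$ gives
\begin{equation}\label{eq:max}
\max_b\int_b^\infty h\,dy_1=\max\Big\{\int_\R h_z\,dy_1,\ \zeta(y')U(y_2),\ \dots,\ \zeta(y')U(y_r)\Big\}.
\end{equation}
This vanishes unless $y'\in[-1,L+1]^{r-1}$, and $\zeta=1$ on $[0,L]^{r-1}$.

Fix $y_1\in(15n,15n+3)$, and let $\Gamma=\{s\in[0,L]:U(s)\le y_1\}$. This set consists of $N$ intervals centred at the points $16i+8$. Their common length is
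\[
\gamma=8+\frac{16}\pi\arcsin\Big(\frac{y_1}{15n}-1\Big)\in\Big[8,\ 8+\frac2n\Big].
\]
On the $i$-th interval, $\chi(s-16i)=1$. When $y_j\in\Gamma$, we write $i_j$ for the index of its interval. Let $J=(24n+10,24n+14)$.

\emph{Claim.} Let $1\le j\le r$, let $y_2,\dots,y_j\in J$, and let $y_{j+1},\dots,y_r\in[0,L]$. Then $y\notin H_j$ if and only if $y_{j+1},\dots,y_r\in\Gamma$ and $Z_j(i_{j+1},\dots,i_r)=0$.

For $j=1$, we have $y\notin H_1$ exactly when every entry in \eqref{eq:max} is at most $y_1$. For the mask entries, this means $y'\in\Gamma^{r-1}$. On that set the first entry equals $15(n+Z_1)$, which is at most $y_1$ exactly when $Z_1=0$.

Assume the claim for some $j<r$. The section of $H_j$ along $y_{j+1}$ lies in $[-1,L+1]$, so it has measure $L-\nu\gamma+e$ with $0\le e\le2$. Here $\nu=0$ if one of $y_{j+2},\dots,y_r$ lies outside $\Gamma$. Otherwise $\nu$ is the number of zero inputs to $Z_{j+1}$, namely $\nu=n+1-Z_{j+1}$. Recall that $L=32n+16$. If $\nu\le n$, the measure is at least $L-8n-2=24n+14$. If $\nu=n+1$, it is at most $L-8(n+1)+2=24n+10$. The corresponding section of $H_{j+1}$ therefore contains $J$ in the first case and misses $J$ in the second. This proves the claim.

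For $j=r$, the claim says that $\ind_{H_r}=Z_r$ on the box $P=(15n,15n+3)\times J^{r-1}$. By \eqref{eq:sandwich}, for the flux $f^{\rm pl}$,
\begin{equation}\label{eq:maj}
v(4r\ell,\cdot)=r+1-Z_r\qquad\text{on }P\cap(P+\mathbf e).
\end{equation}
This set contains an open cube of side $2$.

\paragraph{Stage IV: the Burgers flux.}
Let $r=1$, $f(p)=p^2/2$ and $L=16N$, and take
\[
v_0(y)=S(-y)+\sum_{i=1}^Nz_i\,\chi(y+16i).
\]
Put $m=15\sum_iz_i-\frac12$. Then $W_0(y)=y-m$ for $y\le-L$, $W_0\ge-2L$ on $[-L,0]$, and $W_0=0$ on $[0,\infty)$.

Let $t\ge20L$ and $y\in[t/2,t/2+L]$. Formula \eqref{eq:HL} reads $W(t,y)=\min_{s}\{W_0(s)+(y-s)^2/(2t)\}$. The three ranges of $s$ contribute, respectively, $y-t/2-m$, at least $t/8-2L>0$, and $0$. Hence
\begin{equation}\label{eq:burgers}
v(t,y)=\ind_{y<t/2+m}\qquad\text{on }[t/2,t/2+L].
\end{equation}
For a search block, this equals the value of the block on $t/2+(0,14)$. For a majority block of depth one, it does so on $t/2+15n+(0,14)$.

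\paragraph{Stage V: embedding in $\R^d$.}
All the data above satisfy $|\partial^\beta v_0|\le C_1C_0^{|\beta|}(|\beta|!)^2$ for every $\beta$, with $C_0\ge1$ and $C_1\ge r+2$ depending only on $r$. Put $a=1/(2C_1)$. Choose disjoint sets $\mathcal I_1,\dots,\mathcal I_r$ of $d'=\lfloor d/r\rfloor$ coordinates each. For $0<\mu\le1$, define
\[
u(t,x)=a\,v\Big(\frac{\mu d't}{C_0},\,y\Big),\qquad y_j=y_j^*+\frac1{C_0}\sum_{\alpha\in\mathcal I_j}x_\alpha,\qquad F_\alpha(p)=\mu a\,f_j(p/a)\quad(\alpha\in\mathcal I_j),
\]
with $F_\alpha=0$ for the remaining coordinates. Substitution in \eqref{eq:kruzhkov} shows that $u$ is an entropy solution of \eqref{eq:scl}. Its datum satisfies $|u_0|\le\frac12$ and (E).

The flux has the form \eqref{eq:rank} with $\mathbf a=0$ and with columns $\ind_{\mathcal I_j}/d'$. Its rank is exactly $r$, because the $f_j$ are nonlinear in disjoint places. The cell $Q[0,\rho]^r$ at $x=0$ corresponds to $y^*+[0,\rho/C_0]^r$. We choose $y^*$ so that this lies inside the open cube on which \eqref{eq:or}, \eqref{eq:maj} or \eqref{eq:burgers} displays the value of the block. The observable of one datum is then an affine function of that value, with slope $\pm a$.

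For part (a), take $f=f^{\rm pl}$ and $\mu=1$. The reduced final time is $t_*=\mu d'T/C_0=\Theta(dT)$. Set $\ell=t_*/(4r)$, and take the largest odd $N$ for which the supports in Stages II and III fit in a cube of side $\ell-1$. Then $N=\Theta(\Lambda)$ once $dT\ge C_r$. Lemma~\ref{lem:bits}(i) and \eqref{eq:maj} give the quantum bound $\Omega(\Lambda^r/\eps)$. Lemma~\ref{lem:bits}(ii) and \eqref{eq:or} give the classical bound $\Omega(\Lambda^r/\eps^2)$.

For the Burgers flux, take $\mu=a$, so that $F_\alpha(p)=p^2/2$. Use Stage IV with the largest odd $N\le t_*/320$, and apply Lemma~\ref{lem:bits} in the same way.

For part (b), use Stage II with $r=d$, $f=f^{\rm sm}$, $N=2$ and $\ell=33$. At each point, at most $d+2$ products of one-dimensional steps or bumps contribute to $v_0$ and its derivatives. We can therefore take $C_1=d+2$ and an absolute constant $C_0$, so that $a=1/(2d+4)$. The first three derivatives of $F_\alpha$ are $O(\mu/a^2)$, so they are bounded by $1$ for a suitable $\mu=\Theta(d^{-2})$. The final time is $T=4d\ell C_0/\mu=O(d^3)$. Precision $a/3=1/(6d+12)$ determines the value of one search block with $K=2^d$ bits. Lemma~\ref{lem:bits}(i) with $M=1$ gives $\Omega(2^{d/2})$ quantum queries. \qed

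\end{document}
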